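\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathscr{E}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\comp}{\mathbb{C}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\sym}{\operatorname{Sym}}

\title{A rate of convergence in the Mehta-Ramanathan theorem\\ for direct images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
Finski proved that the asymptotic Harder-Narasimhan slopes of the direct images of powers of a line bundle are limits of their analogues over general complete intersection curves of growing multidegree $(l,\ldots,l)$. We make this quantitative for an arbitrary line bundle. Over a polarized base of dimension $m$, the asymptotic maximal slope converges at the rate $l^{-m/2}$. The distribution of slopes converges at the rate $l^{-m}$ on smooth test functions, uniformly in the tensor power.

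For nef and relatively ample line bundles, we bound the relative error in the asymptotic minimal slope by $c\sqrt{n}\,l^{-m/2}$, where $n$ is the dimension of the fibers and $c$ depends only on the polarized base. Over the projective plane both exponents are optimal. We also show that the limit need not be attained at any finite degree.

\tableofcontents

\section{Introduction}

Let $\pi:X\to B$ be a flat surjective morphism from an integral complex projective variety of dimension $n+m$ to a projective manifold of dimension $m$, where $n\geq1$, $m\geq 2$ and the general fiber is irreducible. We fix very ample line bundles $H_1,\ldots,H_{m-1}$ on $B$ and compute slopes with respect to $H_1\cdots H_{m-1}$. For a line bundle $L$ on $X$, we put $\E_k:=\pi_*L^k$ and $N_k:=\rk\E_k$, and we assume that $N_k>0$ for large $k$. This article estimates how much the Harder-Narasimhan slopes of $\E_k$ change under restriction to a general curve of a given degree.

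For a torsion-free sheaf $\E$ of rank $r$, we write $\mu_1(\E)\geq\cdots\geq\mu_r(\E)$ for its Harder-Narasimhan slopes, repeated according to the ranks. A curve of \emph{multidegree} $l=(l_1,\ldots,l_{m-1})$ is a complete intersection of members of the linear systems $|H_j^{l_j}|$. For a general such curve $C$, we set
\[
\mu_i(\E,l):=\frac{\mu_i(\E|_C)}{l_1\cdots l_{m-1}},\qquad l_*:=\min_j l_j .
\]
The slopes of the direct images are recorded by the probability measures
\[
\eta^k:=\frac1{N_k}\sum_i\delta\Big[\frac{\mu_i(\E_k)}k\Big],\qquad
\eta^k_l:=\frac1{N_k}\sum_i\delta\Big[\frac{\mu_i(\E_k,l)}k\Big].
\]

Over a curve, these measures were studied by Chen \cite{Chen}, see also Boucksom-Chen \cite{BC}. In the present setting, Finski \cite[Theorem 1.1 and Proposition 3.11]{Fin} showed that, as $k\to\infty$, they converge vaguely to probability measures $\eta$ and $\eta_l$. Moreover, $\mu_1(\E_k)/k$ and $\mu_1(\E_k,l)/k$ converge to the essential suprema $\eta_{\max}$ and $\eta_{\max,l}$ of these measures. If $L$ is relatively ample, the minimal slopes divided by $k$ also have limits, denoted by $\eta_{\min}$ and $\eta_{\min,l}$. These invariants govern the fibered Yang-Mills functionals and the Wess-Zumino-Witten equation \cite{FinYM,FinWZW}.

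The main result of \cite{Fin}, Theorem 1.3 there, states that $\eta_l\to\eta$ vaguely and $\eta_{\max,l}\to\eta_{\max}$ as $l_*\to\infty$. For relatively ample $L$, one also has $\eta_{\min,l}\to\eta_{\min}$. No rate is obtained there, and we know of none in the literature. The effective restriction theorems of Flenner \cite{Fl}, Bogomolov \cite{Bog}, Langer \cite{La04,La10} and Feyzbakhsh \cite{Fey} require a degree which grows with the rank or the discriminant, and hence in general with $k$.

Our first result gives a rate under the same hypotheses, and shows that the measures converge uniformly in $k$. Throughout the article,
\[
\theta:=m/2\ \text{ if }H_1=\cdots=H_{m-1},\qquad\quad \theta:=1/2\ \text{ otherwise}.
\]

\begin{thm}\label{thm_main}
There is $c>0$, depending only on $\pi$, $L$ and the $H_j$, such that for every multidegree $l$,
\begin{equation}\label{eq_max}
0\leq\eta_{\max,l}-\eta_{\max}\leq c\,l_*^{-\theta}.
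\end{equation}
Moreover, for every $k\geq1$ with $N_k>0$, every $t\in\real$ and every $\phi\in C^2(\real)$ vanishing on $]-\infty,t]$,
\begin{align}
\frac1{N_k}\sum_{i=1}^{N_k}\Big|\max\Big\{\frac{\mu_i(\E_k,l)}k,t\Big\}-\max\Big\{\frac{\mu_i(\E_k)}k,t\Big\}\Big|^2&\leq c\,(1+t^2)\,l_*^{-2\theta},\label{eq_l2}\\
\Big|\int\phi\,d\eta^k_l-\int\phi\,d\eta^k\Big|&\leq c\,(1+t^2)\,\|\phi''\|_\infty\,l_*^{-2\theta}.\label{eq_test}
\end{align}
The last bound also holds for the limits $\eta_l$ and $\eta$.
\end{thm}

\begin{rem}
If $L$ is relatively ample, all these measures are supported in a fixed bounded interval, and the cutoff $t$ can be dropped. For arbitrary $L$, the minimal slope of $\E_k$ may decrease quadratically in $k$, see Remark \ref{rem_quad}.
\end{rem}

For the minimal slope, we obtain a constant which does not depend on the family.

\begin{thm}\label{thm_min}
There is $c>0$, depending only on $B$ and the $H_j$, such that if $L$ is nef and relatively ample, then for every multidegree $l$,
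\begin{equation}\label{eq_min}
0\leq\eta_{\min}-\eta_{\min,l}\leq c\,\sqrt n\;l_*^{-\theta}\cdot\eta_{\min}.
\end{equation}
\end{thm}

A relatively ample line bundle becomes nef after a twist from $B$, and such a twist shifts $\eta_{\min}$ and $\eta_{\min,l}$ by the same amount. So $\eta_{\min}-\eta_{\min,l}=O(l_*^{-\theta})$ for every relatively ample $L$.

The strongest statement one could hope for is that a single degree works in the Mehta-Ramanathan theorem for all the sheaves $\E_k$, or at least that $\eta_l=\eta$ for large $l$. Our last result disproves this, and shows in which sense \eqref{eq_min} is optimal.

\begin{thm}\label{thm_ex}
Let $B=\PP^m$ and $H_j=\OO(1)$ for all $j$.

a) There is a family with $L$ relatively ample such that, for all $l$ and all $s\geq0$,
\[
\eta_l(\{0\})\geq\frac1{m\,l_*},\qquad \eta([-s,+\infty[)\leq2(ms)^{1/m}.
\]
In particular, $\eta_l\neq\eta$ for every $l$.

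b) For $m=2$ and every $l\geq2$, there is a family with $n=1$ and $L$ nef and relatively ample, such that $\eta_{\min}-\eta_{\min,l}\geq\eta_{\min}/(2l)>0$.

c) For every $m\geq2$ and every $l$, there is a family with $n=\binom{l_*+m}m-2$ and $L$ nef and relatively ample, such that $\eta_{\min,l}=0<\eta_{\min}$.
\end{thm}

\begin{rem}
Suppose that \eqref{eq_min} holds over $\PP^m$ with $n^\alpha l_*^{-\gamma}$ in place of $\sqrt n\,l_*^{-m/2}$. Then c) forces $\gamma\leq m\alpha$, so neither exponent can be improved while keeping the other. For $m=2$, b) also forces $\gamma\leq1$, whatever the dependence on $n$. We do not determine the best exponent for one fixed family, see Section \ref{sect_open}.
\end{rem}

We now describe the method. It rests on two classical ideas. The first, due to Grauert-M\"ulich and Flenner, is to differentiate the Harder-Narasimhan filtration on a curve as the curve moves. The second, due to Bogomolov, is to apply his inequality to an elementary modification along the curve. See \cite[\S3 and \S7]{HL} for both. Langer \cite{La10} combined them in positive characteristic, where Frobenius descent produces modifications along non-reduced divisors.

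Here we use the fact that one differentiation lowers the slopes only by a small amount. This lets us modify the sheaf along a high multiple of the curve, with a different pole order for each slope. We then apply Bogomolov's inequality not to the modified sheaf, but to the induced modification of a sum of line bundles containing it. The resulting error term is proportional to the rank of the \emph{modified part}, rather than to the total rank. This localization is what gives access to the extreme slopes and to arbitrary $L$. For Theorem \ref{thm_min}, we use vanishing orders along a moving curve in $X$, in the spirit of the differentiation argument of Ein-K\"uchle-Lazarsfeld \cite{EKL}.

The plan is the following. Section \ref{sect_prel} collects facts on general curves. Section \ref{sect_surf} contains the main inequality, on a surface. Section \ref{sect_pres} shows that it applies to direct images. Theorems \ref{thm_main}, \ref{thm_min} and \ref{thm_ex} are proved in Sections \ref{sect_max}, \ref{sect_min} and \ref{sect_ex}. Section \ref{sect_open} lists what remains open.

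\textbf{Notation.} We put $x_+:=\max\{x,0\}$. \emph{General} means outside a proper closed subset, and \emph{very general} means outside countably many of them. A finite direct sum of copies of $\mathscr F$ is denoted by $\mathscr F^{\oplus}$. We use freely that semistability is an open condition and that, in characteristic zero, it is preserved by tensor operations and by finite covers of curves \cite[\S2.3 and \S3]{HL}.

\section{General curves and syzygy bundles}\label{sect_prel}

In this section we recall what we need on restrictions to general curves, and we estimate the bundle which controls their deformations.

Let $\E$ be a torsion-free sheaf of rank $r$ on $B$. Restricting its Harder-Narasimhan filtration to a general curve gives
\begin{equation}\label{eq_major}
\sum_{i\leq s}\mu_i(\E)\leq\sum_{i\leq s}\mu_i(\E,l)\quad\text{for }s\leq r,\text{ with equality for }s=r.
\end{equation}
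Hence $\sum\phi(\mu_i(\E))\leq\sum\phi(\mu_i(\E,l))$ for every convex $\phi$. We also use three known results.

\begin{itemize}
\item[(F1)] If $l'$ is obtained by doubling one coordinate of $l$, then $\sum\phi(\mu_i(\E,l'))\leq\sum\phi(\mu_i(\E,l))$ for every convex $\phi$, see \cite[Theorem 5.1]{Fin}.
\item[(F2)] For fixed $\E$, we have $\mu_i(\E,l)\to\mu_i(\E)$ as $l_*\to\infty$. This follows from the Mehta-Ramanathan theorem \cite{MR}, \cite[Corollary 5.4]{La04}, see \cite[Theorem 6.1]{Fin}.
\item[(F3)] The function $s\mapsto\eta_l([s,+\infty[)^{1/n}$ is concave on $]-\infty,\eta_{\max,l}[$. By \cite[Theorem 2.3 and \S3]{Fin}, this holds with the Kodaira-Iitaka dimension $\kappa\leq n$ of $L$ on the fibers in place of $n$, which is stronger. If $\kappa=0$, then $\eta_l$ is a Dirac mass.
\end{itemize}

We pass from a curve to $B$ through the \emph{doubling sequence} $l^0:=l,l^1,l^2,\ldots$, in which $l^{s+1}$ is obtained from $l^s$ by doubling a smallest coordinate. Then $l^s_*\to\infty$. Each value of each coordinate is doubled exactly once, so
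\begin{equation}\label{eq_doubling}
\sum_{s\geq0}(l_*^s)^{-\gamma}\leq\frac{m-1}{1-2^{-\gamma}}\;l_*^{-\gamma}\qquad\text{for any }\gamma>0.
\end{equation}

The next lemma is a variant of Flenner's estimate \cite{Fl}, cf. \cite[\S7.1]{HL}. We include a proof because we need unequal degrees.

\begin{lem}\label{lem_syz}
There is $c_1>0$, depending only on $B$ and the $H_j$, with the following property. Let $l$ be a multidegree with $l_j=l_*=d$, and let $M_d$ be the kernel of the evaluation map $H^0(B,H_j^d)\otimes\OO_B\to H_j^d$. Then a general curve $C$ of multidegree $l$ satisfies
\[
\mu_{\min}(M_d|_C)\geq-c_1\,d^{1-2\theta}\,(H_j\cdot C).
\]
\end{lem}

\begin{proof}
Write $H:=H_j$, $V_d:=H^0(B,H^d)$ and $\lambda(\cdot):=\mu_{\min}(\cdot|_C)/(H\cdot C)$. By the Koszul complex, $M_d\otimes H^d$ is globally generated. So $\lambda(M_d)\geq-d$, and it is enough to treat large $d$.

Choose a finite map $\varphi:B\to\PP^m$ with $\varphi^*\OO(1)=H$. Let $S_e:=H^0(\PP^m,\OO(e))$, and let $K_e$ be the kernel of $S_e\otimes\OO\to\OO(e)$. The module $\oplus V_d$ is finitely generated over $\oplus S_e$, so $S_e\otimes V_{d-e}\to V_d$ is onto when $d-e$ is large. Then $M_d$ is a quotient of an extension of $M_{d-e}\otimes H^e$ by $\varphi^*K_e\otimes V_{d-e}$. Thus
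\begin{equation}\label{eq_syz}
\lambda(M_d)\geq\min\big\{\lambda(\varphi^*K_e),\ e+\lambda(M_{d-e})\big\}.
\end{equation}
The bundle $K_e(1)$ is generated by the linear syzygies between monomials. Taking $e=\lceil d/2\rceil$, we get $\lambda(M_d)\geq-1$ for large $d$. This settles the case $\theta=1/2$.

Assume now that all the $H_j$ are equal, and take $e=\lfloor d/2\rfloor$. By the previous step, the second term in \eqref{eq_syz} is non-negative for large $d$. The bundle $K_e$ is semistable by \cite[Corollary 2.2]{Fl}, and its slope is $-e/\rk K_e\geq-m!\,e^{1-m}$. We claim that it stays semistable on a general curve $C'\subset\PP^m$ of multidegree $l$. Granting this, $\varphi^*K_e$ is semistable on the smooth curve $\varphi^{-1}(C')$, hence on a general $C$, and the lemma follows.

Suppose that the claim fails. The maximal destabilizing subsheaves of $K_e|_{C'}$, of rank $r$ say, come from one sheaf on the universal complete intersection. This variety is a fiber product of projective bundles over $\PP^m$. So the determinant of the subsheaf is $\OO_{C'}(-b)$ for an integer $b$, and $0\leq b<re/\rk K_e\leq e$. We obtain a non-zero section over $C'$ of
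\[
\Lambda^rK_e\otimes\OO(b)=\ker\big(\Lambda^rS_e\otimes\OO(b)\to\Lambda^{r-1}S_e\otimes\OO(b+e)\big).
\]
Since $b+e<l_*$, the line bundles $\OO(b)$ and $\OO(b+e)$ have the same sections on $\PP^m$ and on $C'$. Hence our section extends to $\PP^m$. This is impossible, because $\Lambda^rK_e\otimes\OO(b)$ is semistable of negative slope.
\end{proof}

\section{Modifications along a general curve on a surface}\label{sect_surf}

In this section we prove the inequality on which all our upper bounds are based.

Let $H$ be an ample line bundle on a projective manifold, and let $a\leq b$ be integers. We say that a sheaf has \emph{type $(a,b)$} with respect to $H$ if it is the kernel of a morphism $(H^a)^\oplus\to(H^b)^\oplus$. The numbers of summands are arbitrary. Such a sheaf is reflexive. Its restriction to a general complete intersection has the same type, since a given exact sequence stays exact on a general hypersurface.

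Let $S$ be a smooth projective surface with an ample line bundle $H$. We denote by $\hat\mu$ the slopes on $S$, and on curves in $S$, normalized so that $H$ has slope $1$. Let $V\subset H^0(S,H^d)$ be a base point free linear system, and let $\Pi$ be the space of lines in $V$. The incidence variety
\[
\mathcal C:=\{(y,[f])\in S\times\Pi:f(y)=0\}
\]
is a projective bundle $q:\mathcal C\to S$. Let $T$ be its relative tangent bundle. We identify a curve $C=\{f=0\}$ with the fiber of $\mathcal C$ over $[f]$. By the Euler sequence, $T|_C$ is a quotient of the kernel of $V\otimes\OO_C\to H^d|_C$.

Let $\E$ be a sheaf of type $(a,b)$ on $S$. It is locally free. Since $q^*\E$ is trivial on the fibers of $q$, its sections can be differentiated along local sections $\xi$ of $T$. We denote this operation by $\nabla_\xi$. A chain of saturated subsheaves
\[
0=\G_{-1}\subset\G_0\subset\cdots\subset\G_{P-1}\subset q^*\E
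\]
is called \emph{transversal} if $\nabla_\xi\G_p\subset\G_{p+1}$ for all $\xi$ and all $p\leq P-2$. The $\G_p$ are subbundles outside a subset of codimension two in $\mathcal C$, and a general curve $C$ misses this subset. We put $R:=\rk\G_{P-1}$, and for $\rk\G_{p-1}<i\leq\rk\G_p$ we set
\[
w_i:=P-p,\qquad x_i:=\hat\mu\big((\G_p/\G_{p-1})|_C\big).
\]

\begin{thm}\label{thm_key}
For any transversal chain and any real numbers $\nu_i$ with $\hat\mu_i(\E)\leq\nu_i\leq a$, we have
\[
d\sum_{i=1}^Rw_i\,(x_i-\nu_i)\leq\frac12\sum_{i=1}^R(b-\nu_i)^2 .
\]
\end{thm}

The transversality enters only through the following lemma.

\begin{lem}\label{lem_lift}
For general $C$, there is a coherent sheaf $\K$ with $\E\subset\K\subset\E(PC)$ and the following property. Near each point of $C$, with $z$ a local equation of $C$, there is a frame $(e_i)$ of $\E$, adapted along $C$ to the subbundles $\G_p|_C$, such that $(z^{-w_i}e_i)$ is a frame of $\K$. Here $w_i:=0$ for $i>R$.
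\end{lem}

\begin{proof}
Let $C=\{f=0\}$ and write $V=\comp f\oplus W$. Over the affine chart $f+W$ of $\Pi$, the variety $\mathcal C$ consists of the pairs $(y,w)$ with $f(y)+w(y)=0$. Each $g\in W$ defines a section of $q$ over $S_g:=\{g\neq0\}$, namely
\[
\sigma_g(y):=\Big(y,\,-\frac{f(y)}{g(y)}\,g\Big).
\]
On $C$ it is the inclusion of the fiber over $[f]$. So near $C\cap S_g$, the sheaves $\sigma_g^*\G_p$ are subbundles of $\E$ extending $\G_p|_C$. There we define
\[
\K_g:=\E+\sum_{p=0}^{P-1}(\sigma_g^*\G_p)\big((P-p)C\big).
\]
These sheaves have the required local form, and the sets $S_g$ cover $C$. It remains to check that $\K_{g'}\subset\K_g$ near $C\cap S_g\cap S_{g'}$, since the sheaves then glue.

Put $z:=f/g$ and $\xi(y):=g-\frac{g(y)}{g'(y)}\,g'\in W$. The section $\xi(y)$ vanishes at $y$. So $\xi$ is a section of $T$, constant along the fibers of $q$ in our chart, and $\sigma_{g'}=\sigma_g+z\xi$. For a local section $e$ of $\G_p$, Taylor's formula gives
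\[
z^{p-P}\,e\circ\sigma_{g'}\equiv\sum_{s=0}^{P-p-1}\frac{z^{p+s-P}}{s!}\,(\nabla_\xi^se)\circ\sigma_g\pmod{\E}.
\]
As $\nabla^s_\xi e$ lies in $\G_{p+s}$, the right-hand side lies in $\K_g$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_key}]
The statement is invariant under twists by $H$, so we assume that $a=0$. Then $\E$ is the kernel of a map $u:\A\to(H^b)^\oplus$, where $\A$ is a trivial bundle, $b\geq0$, and $\nu_i\leq0$. With $\K$ as in Lemma \ref{lem_lift}, we put
\[
\A':=\A+\K\subset\A(PC),\qquad A_i:=d\,w_i.
\]
The map $u$ kills $\K$. So it extends to a morphism $\A'\to(H^b)^\oplus$, and $\K\cap\A=\E$. In particular, $\A'/\A\simeq\K/\E$.

The filtration of $\K/\E$ by the order of the pole has the quotients $\G_{P-s}|_C\otimes\OO_C(sC)$, for $s=1,\ldots,P$. A vector bundle $F$ on $C$, viewed as a sheaf on $S$, has $\mathrm{ch}_2=\deg F-\rk F\cdot C^2/2$. Summing over $s$, we find
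\begin{equation}\label{eq_ch2}
\frac{\mathrm{ch}_2(\A')}{H^2}=\sum_{i=1}^R\Big(A_ix_i+\frac{A_i^2}2\Big).
\end{equation}

Let $y_i:=\hat\mu_i(\A')$. These numbers are non-negative, because $\A'$ is generically generated by its sections. By Bogomolov's inequality \cite[Theorem 3.4.1]{HL} and the Hodge index theorem, a semistable torsion-free sheaf $F$ on $S$ satisfies $\mathrm{ch}_2(F)\leq\frac12\rk F\cdot\hat\mu(F)^2H^2$. We apply this to the Harder-Narasimhan factors of $\A'$ and obtain
\begin{equation}\label{eq_bog}
\frac{\mathrm{ch}_2(\A')}{H^2}\leq\frac12\sum_iy_i^2=\int_0^\infty\sum_i(y_i-s)_+\,ds.
\end{equation}

We now bound the integrand. Fix $s\geq0$. Let $F\subset\A'$ be the step of the Harder-Narasimhan filtration formed by the slopes larger than $s$, and let $r$ be its rank, which we may assume positive. At the generic point of $C$, the quotient $F/(F\cap\A)$ is a submodule of $\oplus_i\OO/(z^{w_i})$ with at most $r$ generators. Its length is therefore at most $w_1+\cdots+w_r$. Hence
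\[
\sum_i(y_i-s)_+=r\hat\mu(F)-rs\leq r\hat\mu(F\cap\A)+\sum_{i\leq r}(A_i-s),
\]
where $A_i=0$ for $i>R$. We always have $\hat\mu(F\cap\A)\leq0$. If $s\geq b$, then the map $F\to(H^b)^\oplus$ vanishes. In that case $F\cap\A\subset\E$, and so $r\hat\mu(F\cap\A)\leq\sum_{i\leq r}\hat\mu_i(\E)$. Since $\hat\mu_i(\E)\leq0$ for all $i$, we conclude that
\[
\sum_i(y_i-s)_+\leq
\begin{cases}
\sum_{i\leq R}(A_i-s)_+,&0\leq s<b,\\[2pt]
\sum_{i\leq R}(A_i+\nu_i-s)_+,&s\geq b.
\end{cases}
\]
The index $i\leq R$ contributes to the integral of the right-hand side the amount
\[
\frac{A_i^2}2-\int_b^{b-\nu_i}(A_i-s)_+\,ds\ \leq\ \frac{A_i^2}2-\int_b^{b-\nu_i}(A_i-s)\,ds\ \leq\ \frac{A_i^2}2+A_i\nu_i+\frac{(b-\nu_i)^2}2.
\]
We compare this with \eqref{eq_ch2} and \eqref{eq_bog}. The terms $A_i^2/2$ cancel, and the theorem follows.
\end{proof}

Our first application is to the Harder-Narasimhan filtration of the general curve.

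\begin{cor}\label{cor_surf}
Assume that $\hat\mu_{\min}(T|_C)\geq-\delta$ for general $C$, where $\delta>0$. Then for every $t\in\real$,
\[
\sum_i\big(\hat\mu_i(\E|_C)-t\big)_+^2-\sum_i\big(\hat\mu_i(\E)-t\big)_+^2\leq\frac\delta d\,(b-t)_+^2\cdot\#\{i:\hat\mu_i(\E|_C)>t\}.
\]
\end{cor}

\begin{proof}
All the slopes involved are at most $a$, so we may assume that $t\leq a$. By the existence of relative Harder-Narasimhan filtrations \cite[Theorem 2.3.2]{HL}, there are saturated subsheaves $\mathscr F^\tau\subset q^*\E$ which restrict on a general $C$ to the part of $\E|_C$ with slopes at least $\tau$. Differentiation induces a linear map
\[
T\otimes\mathscr F^\tau\to q^*\E/\mathscr F^{\tau-\delta}.
\]
On a general $C$, the slopes of the source are at least $\tau-\delta$, and those of the target are smaller than $\tau-\delta$. So this map vanishes.

Fix $\vartheta\in[0,1[$ and a large $P$. By the above, the chain $\G_p:=\mathscr F^{t+(P-p-\vartheta)\delta}$ is transversal. Put $X_i:=(\hat\mu_i(\E|_C)-t)_+$ and $Y_i:=(\hat\mu_i(\E)-t)_+$. The weights of the chain are $w_i=\lfloor X_i/\delta+\vartheta\rfloor$, and they vanish when $X_i=0$. They are constant on each quotient of the chain, so $\sum w_ix_i=\sum w_i\hat\mu_i(\E|_C)$. Theorem \ref{thm_key} with $\nu_i:=t+Y_i$ gives
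\[
d\sum_i\lfloor X_i/\delta+\vartheta\rfloor\,(X_i-Y_i)\leq\frac12(b-t)^2\cdot\#\{i:X_i>0\}.
\]
Integration over $\vartheta$ replaces $\lfloor X_i/\delta+\vartheta\rfloor$ by $X_i/\delta$. It remains to use $X_i^2-Y_i^2\leq2X_i(X_i-Y_i)$.
\end{proof}

\section{Direct images as kernels of matrices of linear degree}\label{sect_pres}

In this section we show that the type of $\E_k$ grows at most linearly in $k$. We assume nothing on the positivity of $L$ or on the singularities of $X$.

\begin{prop}\label{prop_type}
For any very ample line bundle $H$ on $B$, there is an integer $c\geq1$ such that $\E_k$ has type $(ck,4ck)$ with respect to $H$ for every $k\geq1$.
\end{prop}

We first treat a very ample line bundle $A$ on $X$, by an argument of Gr\"obner basis type. For large $j$, the sheaves $\R_j:=\pi_*A^j$ are locally free by flatness, and they are generated by $\sym^jH^0(X,A)$.

\begin{lem}\label{lem_triv}
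There is an integer $c\geq1$ such that, for all large $j$, there are morphisms
\[
\R_j\xrightarrow{\ \varphi_j\ }(H^{cj})^\oplus\xrightarrow{\ \psi_j\ }\R_j\otimes H^{cj},
\]
where $\varphi_j$ is the inclusion of a subbundle and $\psi_j\varphi_j$ is the multiplication by a non-zero section $h_j$ of $H^{cj}$.
\end{lem}

\begin{proof}
Fix $y\in B$, and let $\OO$ be the local ring at $y$. Let $R=\OO[z_0,\ldots,z_N]/I$ be the homogeneous coordinate ring of $X$ over $\OO$, where $z_0,\ldots,z_N$ is a basis of $H^0(X,A)$. Put $R^{(i)}:=R/(z_0,\ldots,z_{i-1})$. We choose the basis inductively, so that $z_i$ avoids the associated primes of $R^{(i)}\otimes_\OO\comp$ other than the irrelevant ideal. Then $z_i$ acts injectively on this ring in large degrees.

A map of finite free $\OO$-modules which is injective modulo the maximal ideal is split injective. By flatness and induction on $i$, there is therefore $e\geq1$ such that, for $j\geq e$ and $0\leq i\leq N$,
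\[
0\to R^{(i)}_j\xrightarrow{\ z_i\ }R^{(i)}_{j+1}\to R^{(i+1)}_{j+1}\to0
\]
is an exact sequence of free modules. Choose a basis $\mathcal B_i$ of $R_e^{(i)}$ consisting of monomials. For a multi-index $\gamma$, let $i(\gamma)$ be the largest $i$ with $\gamma_i>0$, and let $i(0):=0$. By induction along these exact sequences, the monomials
\begin{equation}\label{eq_basis}
z^\gamma w,\qquad|\gamma|=j-e,\quad w\in\mathcal B_{i(\gamma)},
\end{equation}
form a basis of $R_j$.

For each $i$ and each monomial $w$ of degree $e$, we fix a relation in $R_e$ of the form
\[
w=\sum_{w'\in\mathcal B_i}\alpha_{w'}\,w'+\sum_{i'<i}\ \sum_{\deg w''=e-1}\beta_{i',w''}\,z_{i'}w''.
\]
Altogether, these relations involve finitely many coefficients $\alpha,\beta\in\OO$. Consider any monomial $z^\gamma w$ of degree $j$ with $\deg w=e$, and apply the relation with $i=i(\gamma)$. The first sum gives elements of \eqref{eq_basis}. The second gives monomials $(z^\gamma z_{i'}/z_i)\cdot(z_iw'')$, for which the weight $\sum_ss\gamma_s$ of the first factor has dropped. This weight lies between $0$ and $Nj$. So the coordinates of any monomial of degree $j$ in the basis \eqref{eq_basis} are polynomials of degree at most $(N+1)j$ in the coefficients $\alpha,\beta$.

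Choose $c'\geq1$ and $h\in H^0(B,H^{c'})$ such that $h(y)\neq0$ and all $h\alpha$, $h\beta$ are regular on $B$. Let $\psi:\OO_B^\oplus\to\R_j$ be given by the sections \eqref{eq_basis}. Since $\R_j$ is generated by monomials, $h^{(N+1)j}\psi^{-1}$ is a morphism $\R_j\to(H^{cj})^\oplus$, where $c:=(N+1)c'$. It is an isomorphism over $\{h\neq0\}$.

As $y$ varies, finitely many of these open sets cover $B$. After replacing the sections $h$ by powers, we may use the same $c$ for all of them. We let $\varphi_j$ be the direct sum of the corresponding morphisms. We let $\psi_j$ be the projection to the first summand, followed by the corresponding $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_type}]
Take $A$ such that $A\otimes L^{-1}$ and $A\otimes L$ are globally generated. After replacing $A$ by a power, Lemma \ref{lem_triv} holds for all $j\geq1$. Let $u_1,\ldots,u_s$ generate $A\otimes L^{-1}$, and let $v\neq0$ be a section of $A\otimes L$. As $X$ is integral, the maps $w\mapsto(u_i^kw)_i$ and $(w_i)\mapsto(v^k(u_i^kw_{i'}-u_{i'}^kw_i))_{i,i'}$ form an exact sequence
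\[
0\to L^k\to(A^k)^\oplus\to(A^{3k})^\oplus.
\]
So $\E_k$ is the kernel of a morphism $\chi:\R_k^\oplus\to\R_{3k}^\oplus$. We keep the names $\varphi_j,\psi_j,\chi$ for the twists and direct sums of these maps, and we consider
\[
(H^{ck})^\oplus\to(H^{2ck})^\oplus\oplus(H^{4ck})^\oplus,\qquad w\mapsto\big(h_kw-\varphi_k\psi_kw,\ \varphi_{3k}\chi\psi_kw\big).
\]
Since the image of $\varphi_k$ is a subbundle, the first component vanishes exactly on this image. For $w=\varphi_k(w')$, the second component equals $h_k\varphi_{3k}\chi(w')$. So the kernel is isomorphic to $\E_k$. Finally, we embed $H^{2ck}$ in $H^{4ck}$ by a non-zero section.
\end{proof}

\section{Rates for the measures and for the maximal slope}\label{sect_max}

In this section we prove Theorem \ref{thm_main}. We start with a restriction theorem for a single sheaf.

\begin{prop}\label{prop_sheaf}
There is $c_2>0$, depending only on $B$ and the $H_j$, with the following property. Let $\E$ be a sheaf of rank $r$ on $B$ which has type $(a_j,b_j)$ with respect to $H_j$, for each $j$. Put $\beta:=\max_jb_j\mu(H_j)$ and
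\[
\Phi(t):=\sum_i(\mu_i(\E)-t)_+^2,\qquad\Phi_l(t):=\sum_i(\mu_i(\E,l)-t)_+^2.
\]
Then for every multidegree $l$, every $t\in\real$ and every $y>0$,
\[
\Phi_l(t)-\Phi(t)\leq c_2\,l_*^{-2\theta}\,(\beta-t)_+^2\cdot\min\big\{r,\ y^{-2}\Phi_l(t-y)\big\}.
\]
\end{prop}

\begin{proof}
Let $l_j=l_*=d$, and let $l'$ be obtained by doubling $l_j$. Let $S$ be a general complete intersection of members of $|H_i^{l_i}|$, $i\neq j$, so that $S=B$ if $m=2$. We apply Section \ref{sect_surf} to $S$, $H:=H_j$ and the image $V$ of $H^0(B,H^d)$. A general curve $C$ of this system is a general curve of multidegree $l$, and $\hat\mu_i(\E|_C)=\mu_i(\E,l)/\mu(H_j)$. The bundle $T|_C$ is a quotient of $M_d|_C$. So by Lemma \ref{lem_syz} we may take
\begin{equation}\label{eq_delta}
\delta=c_1d^{1-2\theta}.
\end{equation}

The surface $S$ also contains general curves $C'$ of multidegree $l'$. By \eqref{eq_major} on $S$, Corollary \ref{cor_surf} remains true with $\hat\mu_i(\E|_{C'})$ in place of $\hat\mu_i(\E|_S)$. After rescaling by $\mu(H_j)$, this gives
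\[
\Phi_l(t)-\Phi_{l'}(t)\leq c_1\,l_*^{-2\theta}\,(\beta-t)_+^2\cdot\#\{i:\mu_i(\E,l)>t\}.
\]
We apply this to each term $l^s$ of the doubling sequence. The cardinality on the right is at most $r$. It is also at most $y^{-2}\Phi_{l^s}(t-y)$, which by (F1) is at most $y^{-2}\Phi_l(t-y)$. By (F2), we have $\Phi_{l^s}(t)\to\Phi(t)$. We conclude by summing over $s$ and using \eqref{eq_doubling}.
\end{proof}

\begin{rem}
For a single sheaf, this bounds the maximal slope with only a logarithmic loss in the rank:
\[
\mu_1(\E,l)-\mu_1(\E)\leq(2+\log_2r)\,y,\qquad\text{where }y:=\sqrt{2c_2}\;l_*^{-\theta}\,(\beta-\mu_1(\E)).
\]
Indeed, $\Phi_l(\mu_1(\E))\leq ry^2$, and $\Phi_l(t+y)\leq\Phi_l(t)/2$ for $t\geq\mu_1(\E)$. After $\lceil\log_2r\rceil$ steps, the value of $\Phi_l$ is at most $y^2$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{thm_main}]
By Proposition \ref{prop_type}, Proposition \ref{prop_sheaf} applies to $\E_k$ with $\beta=\beta_0k$, where $\beta_0$ does not depend on $k$. In particular, all our measures are supported in $]-\infty,\beta_0]$. For a measure $\zeta$, put $\Psi_\zeta(t):=\int(x-t)_+^2\,d\zeta(x)$. We apply Proposition \ref{prop_sheaf} with $kt$ and $ky$, and divide by $k^2N_k$. This gives
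\begin{equation}\label{eq_psi}
\Psi_{\eta_l^k}(t)-\Psi_{\eta^k}(t)\leq c_2\,l_*^{-2\theta}\,(\beta_0-t)_+^2\cdot\min\big\{1,\ y^{-2}\Psi_{\eta_l^k}(t-y)\big\}.
\end{equation}

Let $X_i:=(\mu_i(\E_k,l)/k-t)_+$ and $Y_i:=(\mu_i(\E_k)/k-t)_+$. We have
\[
\sum_{i\leq s}Y_i=\max_{0\leq s'\leq s}\ \sum_{i\leq s'}\Big(\frac{\mu_i(\E_k)}k-t\Big),
\]
and similarly for the $X_i$. So by \eqref{eq_major}, the partial sums of $X_i-Y_i$ are non-negative. As the $Y_i$ are non-negative and non-increasing, summation by parts gives $\sum Y_i(X_i-Y_i)\geq0$. Hence $\sum(X_i-Y_i)^2\leq\sum X_i^2-\sum Y_i^2$, and \eqref{eq_l2} follows from \eqref{eq_psi}.

By \eqref{eq_major} again, the function $g(s):=\int(x-s)_+\,d(\eta_l^k-\eta^k)(x)$ is non-negative. For $\phi$ as in the theorem, $\phi(x)=\int_t^\infty(x-s)_+\phi''(s)\,ds$. Therefore
\[
\Big|\int\phi\,d(\eta_l^k-\eta^k)\Big|\leq\|\phi''\|_\infty\int_t^\infty g(s)\,ds=\frac12\|\phi''\|_\infty\big(\Psi_{\eta_l^k}(t)-\Psi_{\eta^k}(t)\big).
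\]
This proves \eqref{eq_test}. The supports are uniformly bounded from above, so vague convergence lets us pass to the limit $k\to\infty$ in \eqref{eq_test} and in \eqref{eq_psi}.

It remains to prove \eqref{eq_max}. Put $h:=\eta_{\max,l}$, $t:=\eta_{\max}$ and $D:=h-t$. Then $D\geq0$ by \eqref{eq_major}, and we may assume that $D>0$. Let $F(s):=\eta_l([s,+\infty[)$. By (F3), the function $\sigma^{-n}F(h-\sigma)$ is non-increasing in $\sigma>0$. Since
\[
\Psi_{\eta_l}(h-\sigma)=2\sigma^2\int_0^1(1-u)\,F(h-\sigma u)\,du,
\]
the function $\sigma^{-n-2}\Psi_{\eta_l}(h-\sigma)$ is non-increasing as well. For $y:=D/(n+2)$, we get
\[
\Psi_{\eta_l}(t-y)\leq\Big(1+\frac1{n+2}\Big)^{n+2}\Psi_{\eta_l}(t)\leq3\,\Psi_{\eta_l}(t).
\]
Now $\Psi_\eta(t)=0$ and $\Psi_{\eta_l}(t)>0$. So the limit of \eqref{eq_psi} yields $y^2\leq3c_2\,l_*^{-2\theta}(\beta_0-\eta_{\max})^2$, which is \eqref{eq_max}.
\end{proof}

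\section{Osculating filtrations and the minimal slope}\label{sect_min}

In this section we prove Theorem \ref{thm_min}. The concavity in (F3) does not control the growth of $\eta_l$ near the lower end of its support. So we replace the Harder-Narasimhan filtration by another transversal chain, whose ranks are controlled by the following form of Macaulay's bound.

\begin{lem}\label{lem_mac}
Let $(r_p)_{p\geq0}$ be a finite sum of Hilbert functions of graded quotients of a polynomial ring in $n$ variables over a field. Then for every $P\geq1$,
\[
P\sum_{p<P}r_p\leq(n+1)\sum_{p<P}(P-p)\,r_p.
\]
\end{lem}

\begin{proof}
It is enough to treat one quotient. Passing to an initial ideal, we may assume that $r_p$ counts the monomials of degree $p$ in a set $\Sigma$ which is closed under taking divisors. Consider the triples $(z^\gamma,i,s)$ with $z^\gamma\in\Sigma$ of degree $p$ and $1\leq s\leq\gamma_i$. There are $pr_p$ of them, and each is determined by the pair $(z^\gamma/z_i^s,i)$. So $pr_p\leq n\sum_{p'\leq p}r_{p'}$. Summing over $p<P$ gives $\sum pr_p\leq n\sum(P-p)r_p$, which is the claim.
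\end{proof}

The next proposition treats one step of the doubling sequence.

\begin{prop}\label{prop_step}
Assume that $L$ is ample, and let $l'$ be obtained by doubling a smallest coordinate of $l$. Then
\[
\eta_{\min,l'}-\eta_{\min,l}\leq\sqrt{2c_1(n+1)}\;l_*^{-\theta}\cdot\eta_{\min,l'}.
\]
\end{prop}

\begin{proof}
We use $S$, $H$, $d$, $V$ and $\delta$ as in the proof of Proposition \ref{prop_sheaf}, with $S$ very general. Put $\sigma:=\eta_{\min,l'}/\mu(H)$. For an integral curve $Z\subset X$ not contained in a fiber, put
\[
h(Z):=\frac{L\cdot Z}{\pi^*H\cdot Z}.
\]

Let $C$ be a very general member of $V$. We first note that
\begin{equation}\label{eq_nef}
\frac{\eta_{\min,l}}{\mu(H)}\geq\inf_{Z\subset\pi^{-1}(C)}h(Z).
\end{equation}
Indeed, for rational $t$ below the infimum, the class $L-t\,\pi^*H$ is ample on $\pi^{-1}(C)$, being a convex combination of a nef class and an ample one. By Serre vanishing, $H^1(C,\E_k\otimes H^{-tk})=0$ for large divisible $k$. Every quotient of this bundle then has non-negative Euler characteristic. So $\hat\mu_{\min}(\E_k|_C)\geq tk-1$, and \eqref{eq_nef} follows.

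We fix $Z\subset\pi^{-1}(C)$ and put $h:=h(Z)$. By \eqref{eq_nef} and \eqref{eq_delta}, it suffices to prove that
\begin{equation}\label{eq_goal}
\sigma-h\leq\sigma\sqrt{2(n+1)\delta/d}.
\end{equation}

We will apply Theorem \ref{thm_key} to $\E:=\E_k^\vee|_S$, for large $k$. By Serre vanishing, $\E_k$ is locally free and $0$-regular with respect to $H$, in the sense of Castelnuovo-Mumford. So it is globally generated. The kernel of $H^0(\E_k)\otimes\OO_B\to\E_k$ is then $\rho$-regular, where $\rho:=\max\{1,\operatorname{reg}\OO_B\}$. We obtain a presentation $(H^{-\rho})^\oplus\to\OO_B^\oplus\to\E_k\to0$, so $\E$ has type $(0,\rho)$. By \eqref{eq_major} on $S$, the number $\nu:=-\mu_{N_k}(\E_k,l')/\mu(H)$ satisfies
\[
\hat\mu_1(\E)\leq\nu\leq0,\qquad\nu/k\to-\sigma\quad\text{as }k\to\infty.
\]

We now construct the chain. The relative Hilbert scheme of $X\times_B\mathcal C$ over $\Pi$ has countably many components. As $C$ is very general, $Z$ lies in a component which dominates $\Pi$. We choose a general subvariety of this component which is generically finite and dominant over $\Pi$. For general $[f]\in\Pi$, it provides a finite non-empty set of integral curves over $\{f=0\}$, on each of which the function $h(\cdot)$ takes the value $h$. From now on, $C$ denotes a general member of $V$.

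Let $\G_0\subset q^*\E$ be the saturated subsheaf whose fiber at a general point $(y,[f])$ is spanned by the evaluations of sections of $L^k$ at the points of these curves above $y$. It is non-zero, because $L^k$ is globally generated. Let $\G_{p+1}$ be the saturation of $\G_p+\sum_\xi\nabla_\xi\G_p$. Put $\G_{-1}:=0$ and $r_p:=\rk(\G_p/\G_{p-1})$.

On a finite cover of $C$, our curves split into sections. There $\G_0$ is generically generated by the pull-backs of $L^{-k}$ under these sections. So $\hat\mu_{\min}(\G_0|_C)\geq-kh$. Differentiation gives generically surjective linear maps $T\otimes(\G_p/\G_{p-1})\to\G_{p+1}/\G_p$. Hence, whenever $r_p>0$,
\begin{equation}\label{eq_osc}
\hat\mu_{\min}\big((\G_p/\G_{p-1})|_C\big)\geq-kh-p\delta.
\end{equation}

Let us check that Lemma \ref{lem_mac} applies to $(r_p)$. Fix a general $y\in S$, and a small ball $U$ around a general point of $q^{-1}(y)$. Over $U$, the points of our curves above $y$ are given by holomorphic maps $\zeta_1,\ldots,\zeta_e:U\to X_y$. We trivialize $L$ near their images. Then $\G_0|_U$ is generically spanned by the evaluations $\mathrm{ev}_{\zeta_s}:U\to H^0(X_y,L^k)^\vee$.

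We extend scalars to the field of meromorphic functions on $U$. The commutator of two vector fields is again a vector field, so $\oplus_p\G_p/\G_{p-1}$ becomes a graded module over the symmetric algebra of vector fields. It is generated in degree zero by the $\mathrm{ev}_{\zeta_s}$. The generator $\mathrm{ev}_{\zeta_s}$ is killed by the kernel of $d\zeta_s$, which has codimension at most $\dim X_y=n$. Adding the generators one at a time, we filter the module with factors which are graded quotients of a polynomial ring in $n$ variables, as required.

We apply Theorem \ref{thm_key} to $\G_0\subset\cdots\subset\G_{P-1}$, with all $\nu_i$ equal to $\nu$. Together with \eqref{eq_osc}, it gives
\[
d\,(-kh-P\delta-\nu)\sum_{p<P}(P-p)\,r_p\leq\frac12(\rho-\nu)^2\sum_{p<P}r_p.
\]
By Lemma \ref{lem_mac}, we deduce that
\[
-\nu-kh\leq P\delta+\frac{(n+1)(\rho-\nu)^2}{2dP}.
\]
Fix $\tau>0$, take $P:=\lceil\tau k\rceil$, divide by $k$ and let $k\to\infty$. We obtain
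\[
\sigma-h\leq\tau\delta+\frac{(n+1)\sigma^2}{2d\tau}.
\]
The infimum of the right-hand side over $\tau$ gives \eqref{eq_goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_min}]
The inequality $\eta_{\min,l}\leq\eta_{\min}$ follows from \eqref{eq_major}. For every $N\geq1$, the line bundle $L^N\otimes\pi^*H_1$ is ample. Its invariants are $N\eta_{\min}+\mu(H_1)$ and $N\eta_{\min,l}+\mu(H_1)$. Letting $N\to\infty$, we see that it is enough to treat ample $L$.

For large $k$, all the maps $\sym^s\E_k\to\E_{sk}$ are onto. So $\eta_{\min,l}\geq\mu_{N_k}(\E_k,l)/k$ for every $l$. By (F2), it follows that $\eta_{\min,l^s}\to\eta_{\min}$ along the doubling sequence, as was already observed in \cite{Fin}. We sum the inequalities of Proposition \ref{prop_step} along this sequence, and we use $\eta_{\min,l^s}\leq\eta_{\min}$ and \eqref{eq_doubling}. This gives \eqref{eq_min}.
\end{proof}

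\section{Examples and lower bounds}\label{sect_ex}

In this section we construct the families of Theorem \ref{thm_ex}. The first one is built from the homogeneous bundles considered by Flenner \cite{Fl}, cf. \cite[\S1.4]{HL}. As before, $S_k=H^0(\PP^m,\OO(k))$.

\begin{proof}[Proof of Theorem \ref{thm_ex}]
a) For $0\leq j\leq k$, let $K_{k,j}\subset S_k\otimes\OO$ be the subbundle whose fiber at $y$ consists of the forms vanishing to order at least $j$ at $y$. The graded algebra
\[
\bigoplus_{k\geq0}\ \bigoplus_{j=0}^kK_{k,j}\,\tau^j,
\]
where $\tau$ is a variable of degree zero, is locally free and generated in degree one, and its fibers are domains. Its relative Proj is a flat family with integral fibers. The line bundle $L:=\OO(1)$ is relatively ample, and $\E_k=\oplus_jK_{k,j}$ for large $k$.

The quotient $K_{k,i}/K_{k,i+1}\simeq\sym^i\Omega\otimes\OO(k)$ has rank $\binom{i+m-1}{m-1}$ and slope $k-i(m+1)/m$. These slopes decrease with $i$, and so $\mu(K_{k,j})$ decreases with $j$.

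The $K_{k,j}$ are the only non-zero $GL_{m+1}$-invariant subbundles of $S_k\otimes\OO$. Indeed, at the point $[1:0:\cdots:0]$, the spaces $x_0^{k-i}\sym^i\langle x_1,\ldots,x_m\rangle$ are distinct irreducible representations of $GL_m$. For $i<k$, the operator $x_1\partial/\partial x_0$ maps each of them non-trivially to the next. As the Harder-Narasimhan filtration is invariant, each $K_{k,j}$ is semistable.

If $j/k\to t\in[0,1[$, then $\rk K_{k,j}\sim(1-t^m)k^m/m!$ and $\mu(K_{k,j})/k\to-g(t)$, where
\[
g(t):=\frac{t^m(1-t)}{1-t^m}\geq\frac{t^m}m.
\]
So $\eta$ is the image under $-g$ of the measure $\frac{m+1}m(1-t^m)\,dt$ on $[0,1]$. This density is at most $2$, which gives the bound on $\eta$.

A curve $C$ of multidegree $l$ lies on a hypersurface $\{f=0\}$ of degree $l_*$. For $j\leq k/l_*$, the bundle $K_{k,j}|_C$ contains the trivial bundle $f^jS_{k-jl_*}\otimes\OO_C$. It is also contained in a trivial bundle. So at least $\dim S_{k-jl_*}$ of its slopes vanish. Letting $k\to\infty$, we get
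\[
\eta_l(\{0\})\geq\frac{m+1}m\int_0^{1/l_*}(1-l_*t)^m\,dt=\frac1{m\,l_*}.
\]

b) Let $\ell\subset\PP^2$ be a line, and put $e:=2l-1$. Let $X$ be the blow-up of $\PP^2\times\ell$ along the diagonal $\Gamma$ of $\ell\times\ell$, with exceptional divisor $D$, and let $L:=\OO(1,e)(-D)$. The threefold $X$ is smooth and its fibers over $\PP^2$ are curves, so the family is flat. The curve $\Gamma$ is cut out by equations of bidegrees $(1,0)$ and $(1,1)$, so $L$ is globally generated. It has degree $e$ on the smooth fibers, and degrees $e-1$ and $1$ on the components of the others. So it is relatively ample.

The bundle $\E_1(-1)$ is the kernel of $H^0(\ell,\OO(e))\otimes\OO_{\PP^2}\to\OO_\ell(e)$. It has rank $e+1$, degree $-1$ and no sections. A reflexive subsheaf of degree zero in a trivial bundle is trivial. So every non-zero subsheaf of $\E_1(-1)$ has degree at most $-1$, and $\E_1$ is semistable. The maps $\sym^k\E_1\to\E_k$ are generically onto. Hence
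\[
\eta_{\min}\geq\mu(\E_1)=1-\frac1{2l}.
\]

Now let $C$ be a general curve of degree $l$, and let $y\in C\cap\ell$. The strict transform $Z$ of $C\times\{y\}$ is a section over $C$ with $L\cdot Z=l-1$. Since $L^k|_Z$ is a quotient of $\E_k|_C$, we get
\[
\eta_{\min,l}\leq1-\frac1l\leq\Big(1-\frac1{2l}\Big)^2\leq\Big(1-\frac1{2l}\Big)\eta_{\min}.
\]

c) Put $d:=l_*$. Let $X\subset\PP^m\times|\OO(d)|$ be the universal hypersurface, and let $L$ be the pull-back of the hyperplane bundle of $|\OO(d)|$. It is nef and relatively ample, and $\E_k=\sym^kK_{d,1}^\vee$. This bundle is semistable, so $\eta_{\min}=d/(n+1)>0$. A curve $C$ of multidegree $l$ lies on some hypersurface $\{f=0\}$ of degree $d$. Then $C\times\{[f]\}$ is a section on which $L$ is trivial. So $\eta_{\min,l}=0$.
\end{proof}

\begin{rem}\label{rem_quad}
Without a positivity assumption, the minimal slopes need not have a linear lower bound, a point left open in \cite[(1.7)]{Fin}. Let $A$ be an elliptic curve and $B:=A\times\PP^{m-1}$. On $B\times A$, let $L_0$ be the pull-back of a line bundle of degree one from the last factor, and let $L_1$ be the pull-back of the Poincar\'e bundle from $A\times A$. Take $X:=\PP(L_0\oplus L_1)$ and $L:=\OO(1)$. The direct image of $L_0\otimes L_1^{k-1}$ is a direct summand of $\E_k$. By the Riemann-Roch theorem on $A\times A$, it is the pull-back of a line bundle of degree $-(k-1)^2$ on $A$. So $\mu_{N_k}(\E_k)/k\to-\infty$.
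\end{rem}

\section{Some remaining questions}\label{sect_open}

We end with the points on which our results are not known to be optimal.

The families in parts b) and c) of Theorem \ref{thm_ex} depend on $l$. For the fixed family of part a), a proportion of order $l_*^{-1}$ of the normalized slopes moves by at least a constant times $l_*^{-m}$. So for $t=-1$ and large $k$, the left-hand side of \eqref{eq_l2} is at least a constant times $l_*^{-2m-1}$. When all the $H_j$ are equal, the best value of $\theta$ in \eqref{eq_l2} therefore lies between $m/2$ and $m+1/2$. Note also that the intermediate slopes are controlled by \eqref{eq_l2} only in quadratic mean.

\textbf{Question 1}: For a fixed family with $L$ relatively ample and all the $H_j$ equal, do all the quantiles of $\eta_l$ converge to those of $\eta$ at the rate $l_*^{-m}$?

The distinction between equal and unequal polarizations enters only through Lemma \ref{lem_syz}. A positive answer to the next question would give Theorems \ref{thm_main} and \ref{thm_min} with $\theta=m/2$ in all cases.

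\textbf{Question 2}: Does Lemma \ref{lem_syz} hold with the exponent $1-m$ for arbitrary $H_1,\ldots,H_{m-1}$?

\begin{thebibliography}{99}

\bibitem{Bog} F.~A. Bogomolov, \emph{Stable vector bundles on projective surfaces}, Mat. Sb. 185 (1994).

\bibitem{BC} S.~Boucksom and H.~Chen, \emph{Okounkov bodies of filtered linear series}, Compos. Math. 147 (2011).

\bibitem{Chen} H.~Chen, \emph{Convergence des polygones de Harder-Narasimhan}, M\'em. Soc. Math. Fr. 120 (2010).

\bibitem{EKL} L.~Ein, O.~K\"uchle and R.~Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995).

\bibitem{Fey} S.~Feyzbakhsh, \emph{An effective restriction theorem via wall-crossing and Mercat's conjecture}, arXiv:1608.07825.

\bibitem{Fin} S.~Finski, \emph{On the Harder-Narasimhan slopes of direct images}, arXiv:2402.08554.

\bibitem{FinYM} S.~Finski, \emph{Lower bounds on fibered Yang-Mills functionals: generic nefness and semistability of direct images}, arXiv:2402.08598.

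\bibitem{FinWZW} S.~Finski, \emph{About Wess-Zumino-Witten equation and Harder-Narasimhan potentials}, arXiv:2407.06034.

\bibitem{Fl} H.~Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem{HL} D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{La04} A.~Langer, \emph{Semistable sheaves in positive characteristic}, Ann. of Math. 159 (2004).

\bibitem{La10} A.~Langer, \emph{A note on restriction theorems for semistable sheaves}, Math. Res. Lett. 17 (2010), arXiv:0905.4606.

\bibitem{MR} V.~B. Mehta and A.~Ramanathan, \emph{Semistable sheaves on projective varieties and their restriction to curves}, Math. Ann. 258 (1982).

\end{thebibliography}

\end{document}
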